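\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Mat}{\mathbb M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Karea}{\operatorname{K\text{-}area}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\dd}{\mathrm d}
\title{K-area bounds for bundles with spin fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

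\begin{document}
\begin{abstract}
Let $E\to B$ be a smooth bundle with oriented Riemannian total space,
whose fibres are closed spin $n$-manifolds of scalar curvature at least
$\sigma>0$. For sphere fibres, Cheng proved
$\Karea(E)\le4\pi n(n-1)/\sigma$. We extend this to all fibres with
$b_2=\dots=b_{n-2}=0$, hence to all fibres when $n\le3$. For every
$n\ge4$ no bound for general fibres is independent of the base: the
optimal bound in even total dimension $d$ is
$(4\pi\lfloor n/2\rfloor+o(1))\,d/\sigma$ as $d\to\infty$. Without the
spin condition there is no bound at all. In each even dimension $n\ge4$
we construct closed simply connected manifolds with scalar curvature at
least one and arbitrarily large K-area.
\end{abstract}
\maketitle

\section{Introduction and statements}\label{sec:intro}

K-area measures how flat a vector bundle with a nonzero Chern number can
be. We ask how far the scalar curvature of the fibres of a bundle
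controls the K-area of its total space when the fibres need not be
spheres.

Let $X$ be a closed connected manifold of dimension $n\ge2$, and let
$\pi:E\to B$ be a smooth bundle with fibre $X$ over a manifold without
boundary. We assume that $E$ is oriented and has a Riemannian metric $g$,
which need be neither complete nor a submersion metric. Write $T_\pi E$
for the vertical tangent bundle and $h_b$ for the metric induced on
$E_b=\pi^{-1}(b)$. The \emph{comass} $\|F_\nabla\|$ of the curvature of a
unitary connection is the supremum of the operator norms of
$F_\nabla(u,v)$ over orthonormal pairs $u,v$. Our conventions are those
of \cite{Cheng}.

\begin{definition}\label{def:karea}
Let $\dim E$ be even. A Hermitian bundle $(V,\nabla)$ over $E$ is
\emph{admissible} if it has a parallel unitary frame outside a compact
set and one of its Chern numbers is nonzero. Then $\Karea(E,g)$ is the
supremum of $2\pi/\|F_\nabla\|$ over admissible bundles, or zero if there
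are none. If $\dim E$ is odd, put
$\Karea(E,g)=\Karea(E\times\R,g+\dd t^2)$.
\end{definition}

Throughout, $d$ is $\dim E$ rounded up to an even integer. For a metric
$h$ on $X$ and its nonnegative Laplacian $\Delta$, set
\[
 s(h)=\lambda_{\min}\Bigl(4\,\frac{n-1}{n-2}\Delta+\Sc_h\Bigr)
 \quad(n\ge3),\qquad
 s(h)=\frac{4\pi\chi(X)}{\operatorname{Area}(X,h)}\quad(n=2).
\]
Rayleigh quotients give
$s(h)\ge4\lambda_{\min}(\Delta+\Sc_h/4)\ge\min\Sc_h$.

\begin{theorem}\label{thm:sharp}
Suppose that $X$ is spin and $b_j(X)=0$ for $2\le j\le n-2$. If
$s(h_b)\ge\sigma>0$ for all $b$, then
\begin{equation}\label{eq:sharp}
 \Karea(E,g)\le\frac{4\pi n(n-1)}\sigma .
\end{equation}
\end{theorem}

Since $E$ is oriented, $X$ is orientable. For $n\le3$ both hypotheses on
$X$ therefore hold automatically. For the remaining spin fibres we have
a bound that is linear in $d$.

\begin{theorem}\label{thm:general}
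Suppose that $X$ is spin and $s(h_b)\ge\sigma>0$ for all $b$. Then
\[
 \sigma\Karea(E,g)\le\min\Bigl\{2\pi n(d+3n-6),\
 4\pi\lfloor n/2\rfloor d+4\pi n(n-1)\sqrt{2d}\Bigr\}.
\]
\end{theorem}

The linear growth does occur, with exactly this coefficient.

\begin{theorem}\label{thm:lower}
Let $d\ge n\ge4$ be even and let $0<C<2\pi nd$. There is a bundle
$E\to\C P^{(d-n)/2}$ with closed connected spin $n$-dimensional fibre,
and a metric $g$ on $E$, such that $\Sc_{h_b}\ge1$ for all $b$ and
$\Karea(E,g)>C$.
\end{theorem}

For even $d\ge n$, let $\cK(n,d)$ be the supremum of $\Karea(E,g)$ over
all bundles with $\dim E=d$ and spin $n$-dimensional fibres of scalar
curvature at least one.

\begin{corollary}\label{cor:constant}
If $n\le3$, then $\cK(n,d)=4\pi n(n-1)$ for all $d$. If $n\ge4$, then
\[
 \lim_{d\to\infty}\cK(n,d)/d=4\pi\lfloor n/2\rfloor .
\]
For even $n\ge4$ and all $d$,
\[
 \max\{4\pi n(n-1),\,2\pi nd\}\le\cK(n,d)\le2\pi nd+6\pi n(n-2).
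\]
\end{corollary}

\begin{proof}
The upper bounds are Theorems~\ref{thm:sharp} and~\ref{thm:general}. For
even $n$, a half-spinor bundle of the unit $S^n$ is admissible and has
comass $1/2$. For odd $n$, pull this bundle back from $S^{n+1}$ by a
$1$-Lipschitz map of degree one from $S^n\times S^1$, with a long circle.

Let $L$ be a line bundle of degree one and small curvature on a large
flat $T^2$. If $V$ is admissible on a closed $E$, then $V\oplus L$ is
admissible on $E\times T^2$ and has the same comass. We may put $T^2$ in
the base, or one circle in the fibre and the other in the base. A closed
example for $(n,d)$ thus gives examples for $(n,d+2)$ and $(n+1,d+2)$.
Apply this to the spheres and to Theorem~\ref{thm:lower}.
\end{proof}

The same construction shows that the spin condition cannot be omitted,
even when the base is a point.

\begin{theorem}\label{thm:nonspin}
For every even $n\ge4$ and every $C>0$ there is a closed simply
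connected Riemannian $n$-manifold with $\Sc\ge1$ and K-area greater than
$C$. The K-area bound is witnessed by a line bundle.
\end{theorem}

The closest earlier result is due to Cheng \cite{Cheng}, who answered a
question of Gromov \cite{Gromov2017} by proving \eqref{eq:sharp} for
$X=S^n$. The spectral, area and conformal bounds of
\cite[Theorems~1.2, 1.4 and~5.1]{Cheng} all follow from that case of
Theorem~\ref{thm:sharp}. Listing's earlier estimates for products are
discussed there. Corollary~\ref{cor:constant} shows that Cheng's
inequality holds for all spin fibres of dimension $n$ if and only if
$n\le3$.

Gromov's K-area inequality \cite[\S5$\frac14$]{Gromov1996} bounds
$\sigma\Karea$ for closed spin manifolds by a dimensional constant. The
proofs in \cite{Gromov1996,BaerHanke,Wang} pass through Adams operations
and leave the constant unspecified. Over a point, and for even $n$,
Theorem~\ref{thm:general} gives $4\pi n(2n-3)$, which is less than twice
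the value for the round sphere. Explicit bounds for line bundles with
nonzero index appear in \cite{Stryker,Kumar}. By
Theorem~\ref{thm:nonspin}, Gromov's inequality is false without the spin
condition. This contrasts with Llarull's theorem for distance
nonincreasing maps, which survives its removal \cite{WWXZ}.

The upper bounds use the family index theorem \cite{AtiyahSinger}. From
\cite{Cheng} we take the doubling of a noncompact base, the use of a base
change to obtain spinors, and the comparison of the twisted family with
the untwisted one. The Gysin sequence is replaced by a fibrewise Albanese
map, to which we apply the covering trick of Gromov and Lawson
\cite{GLspin}. For Theorem~\ref{thm:general} we show that the curvature
term of $V^{\otimes k}$ has size $O(n(n+k))$, although the termwise bound
is of order $n^2k$. The proof tests an eigenvector against its nearest
product vector. Jeronimo, Wu and Xu \cite{JWX} use this device for
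quantum de Finetti theorems.

The examples are assembled from many finite quotients of weighted
projective spaces, which carry line bundles of very small curvature. A
lattice approximation argument chooses the pieces so that their singular
fixed points cancel, and surgery then removes the singular strata. We use
the toric language of \cite{DJ,HattoriMasuda}, the removal of strata
described in \cite[\S3]{GGK}, and the surgery of Gromov and Lawson
\cite{GLsurgery}. For invariant versions of that surgery see
\cite{BerardBergery,Hanke,Wiemeler}, and for its relation to finiteness
of K-area see \cite{Fukumoto}.

\section{Closed bases and vanishing indices}\label{sec:reduction}

We first replace the hypotheses by a pointwise inequality on a closed
manifold. Write $|F_\nabla|_h$ for the pointwise comass on vertical
planes, measured with a vertical metric $h$.

\begin{lemma}\label{lem:reduction}
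Suppose that $X$ is spin, that $s(h_b)\ge\sigma>0$, and that an
admissible bundle on $E$, or on $E\times\R$ in the odd case, has comass
$\kappa$. Then there is an $X$ bundle, again written $\pi:E\to B$, with
the following properties. The base is closed, connected and oriented,
$\dim E=d$, the bundle $T_\pi E$ is spin, and the flat bundle
$H^1(E_b;\R)$ is orientable. There are a vertical metric $h$ and a
Hermitian bundle $(V,\nabla)$ with a nonzero Chern number such that
\begin{equation}\label{eq:pointwise}
 \Sc_h>0,\qquad |F_\nabla|_h\le\frac\kappa\sigma\Sc_h .
\end{equation}
\end{lemma}

\begin{proof}
In the odd case first replace $B$ by $B\times\R$. On each fibre there is
a positive function $\varphi$ with $\varphi\Sc_{\varphi h_b}=s(h_b)$. For
$n\ge3$ take $\varphi=u^{4/(n-2)}$, where $u$ is the positive normalized
first eigenfunction. For $n=2$ take $\varphi=e^{2u}$, where $u$ has mean
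zero and $2\Delta u=s(h_b)-\Sc_{h_b}$. These functions depend smoothly on
$b$, since first eigenvalues are simple. Passing to $h=\varphi h_b$
divides the comass by $\varphi$, which gives \eqref{eq:pointwise}. This
condition persists under every smooth base change.

If $B$ is noncompact, choose a compact smooth domain $W\subset B$ such
that the parallel frame is defined over $B\setminus W$ and over a collar
of $\partial W$. Smooth the folding map from the double of $W$ to $W$
inside the collars, and pull back $(E,h)$. Keep $V$ on the first half and
extend it trivially over the second by means of the frame. The new total
space is the double of $E|_W$. It is oriented, and the Chern numbers are
unchanged.

Now pass to a component with a nonzero Chern number. A base change of
nonzero degree multiplies this number by the degree, so finite covers
provide the required orientations. The class $w_2(T_\pi E)$ vanishes on
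the fibres. In the Serre spectral sequence it therefore defines an
element of $H^1(B;H^1(X;\Z/2))$, which a further finite cover kills. Then
$w_2(T_\pi E)=\pi^*w$ with $w\in H^2(B;\Z/2)$. The homotopy fibre $B_1$
of $w:B\to K(\Z/2,2)$ fibres over $B$ with rationally acyclic fibre
$\R P^\infty$, so $H_*(B_1;\Q)=H_*(B;\Q)$. By Thom's theorem a nonzero
multiple of $[B]$ is represented by a closed oriented manifold mapping to
$B_1$. Pull back to a component of nonzero degree.
\end{proof}

For a Hermitian bundle $W$ with connection, the fibrewise twisted Dirac
operator satisfies \cite[Theorem~II.8.17]{LM}
\[
 D_W^2=\nabla^*\nabla+\frac{\Sc_h}4+\cR^W,\qquad
 \cR^W=\sum_{p<q}c(e_p)c(e_q)\otimes F^W(e_p,e_q).
\]
In particular $\|\cR^W\|\le\binom n2|F^W|_h$.

\begin{lemma}\label{lem:index}
Let $\pi:E\to B$ be a bundle of closed oriented manifolds, with possibly
disconnected fibres and with $T_\pi E$ spin. If $\|\cR^W\|<\Sc_h/4$
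everywhere, then
\[
 \int_E\widehat A(T_\pi E)\ch(W)\,\pi^*y=0
 \qquad\text{for all }y\in H^*(B;\R).
\]
\end{lemma}

\begin{proof}
The family $D_W$ is invertible. For even-dimensional fibres, the family
index theorem identifies $\pi_!(\widehat A(T_\pi E)\ch W)$ with the Chern
character of its index, which is zero. For odd-dimensional fibres apply
this to $E\times S^1\times S^1\to B\times S^1$, after tensoring $W$ with
a line bundle of degree one on $S^1\times S^1$. That line bundle has no
vertical curvature.
\end{proof}

\section{The Albanese bundle and the spherical constant}\label{sec:albanese}

In this section $E\to B$, $h$ and $V$ are as in
Lemma~\ref{lem:reduction}, and $\widehat A=\widehat A(T_\pi E)$.

Let $J_b$ be the torus $H_1(E_b;\R)/\operatorname{im}H_1(E_b;\Z)$.
Integration of harmonic one-forms assigns an element $\int_x^{x'}$ of
$J_b$ to any $x,x'\in E_b$. Let $A_b$ be the quotient of $E_b\times J_b$
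by $(x',w)\sim(x,w+\int_x^{x'})$. The group $J_b$ acts simply
transitively on it. These tori form smooth bundles $J\to B$ and $A\to B$
with oriented total spaces, and local sections of $\pi$ identify $A$
locally with $J$. The fibre-preserving map $a:E\to A$, $a(x)=[x,0]$,
induces isomorphisms on $H^0$ and $H^1$ of the fibres with real
coefficients. Put
\[
 \cS=a^*H^*(A;\R)\subset H^*(E;\R).
\]
This is a graded subring. Let $\cS^\perp$ be its annihilator under the
Poincar\'e pairing.

\begin{lemma}\label{lem:orthogonal}
If $\|\cR^W\|<\Sc_h/4$ everywhere, then $\widehat A\ch(W)\in\cS^\perp$.
\end{lemma}

\begin{proof}
We may assume that $\dim J_b$ is even: otherwise multiply $J$ and $A$ by
a circle and replace $a$ by $(a,0)$, which does not change $\cS$. For an
integer $q\ge1$ consider the bundle
\[
 p_q:E\times_BJ\longrightarrow A,\qquad p_q(x,w)=a(x)-qw .
\]
Each of its fibres is a finite cover of a fibre of $\pi$. Its vertical
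tangent bundle is thus the pullback of $T_\pi E$, and we pull back the
metric and the spin structure. Along a fibre we have $\dd w=\dd a/q$.
Hence the pullback of a fixed Hermitian bundle $U\to J$ has vertical
curvature $O(q^{-2})$. For large $q$, Lemma~\ref{lem:index} gives
\[
 \int_{E\times_BJ}\widehat A\ch(W)\ch(U)\,p_q^*y=0,
 \qquad y\in H^*(A;\R).
\]
The Poincar\'e dual of the zero section of $J$ has even degree, so it is
a rational combination of finitely many classes $\ch(U)$. Substituting it
restricts the integral to $\{w=0\}=E$, where $p_q=a$.
\end{proof}

\begin{lemma}\label{lem:coisotropic}
If $b_j(X)=0$ for $2\le j\le n-2$, then $\cS^\perp\subset\cS$.
\end{lemma}

\begin{proof}
Compare the real Serre spectral sequences of $A\to B$ and $E\to B$. On
the second page, $a^*$ is an isomorphism in rows $0$ and $1$. The term
$E_\infty^{p,0}$ is a quotient of $E_2^{p,0}$, and $E_\infty^{p,1}$ is a
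quotient of $\ker(E_2^{p,1}\to E_2^{p+2,0})$. So $a^*$ is onto in these
rows of $E_\infty$, and $\cS$ contains every class whose leading term
lies in one of them.

Let $e=\dim B$. For $E\to B$ the product
$E_2^{p,q}\times E_2^{e-p,n-q}\to E_2^{e,n}\cong\R$ is a perfect pairing.
No differential hits the last group, because $H^{e+n}(E;\R)\ne0$. The
differentials are therefore self-adjoint up to sign, and the pairing is
perfect on every page. Consequently a nonzero homogeneous class in
$\cS^\perp$ cannot have its leading term in row $n-1$ or $n$. Rows
$2,\dots,n-2$ vanish, so the class lies in $\cS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose that an admissible bundle has comass $\kappa<\sigma/(2n(n-1))$,
and apply Lemma~\ref{lem:reduction}. Then $\|\cR^V\|<\Sc_h/4$. By the two
lemmas above, both $\widehat A$ and $\widehat A\ch(V)$ lie in
$\cS^\perp\subset\cS$. As $\widehat A-1$ is nilpotent, $\cS$ also
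contains $\widehat A^{-1}$, hence $\ch(V)$, hence every Chern monomial
$P$ of $V$. Thus
$\int_EP=\int_E\widehat A\cdot(\widehat A^{-1}P)=0$ for all $P$, a
contradiction.
\end{proof}

\section{The curvature term of a tensor power}\label{sec:tensor}

For general fibres we must twist by tensor powers of $V$. We begin with
the estimate that controls their curvature terms; compare
\cite[Lemma~3.3]{JWX}. Inner products are linear in the second variable.

\begin{lemma}\label{lem:argmax}
Let $\Psi\ne0$ lie in a tensor product of finite-dimensional Hermitian
spaces $H_a$. Let $v=\bigotimes_av_a$ maximize $|\langle\Psi,v\rangle|$
among products of unit vectors, and scale $\Psi$ so that
$\langle\Psi,v\rangle=1$. For a sum $G=\sum_aG_a$ of Hermitian operators,
with $G_a$ acting on $H_a$, put
\[
 \bar G_a=\langle v_a,G_av_a\rangle,\qquad \bar G=\sum_a\bar G_a,\qquad
 G^\circ=(G_av_a-\bar G_av_a)_a\in\bigoplus_av_a^\perp .
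\]
Then any two such sums satisfy
$|\langle\Psi,GHv\rangle-\bar G\bar H|\le2|G^\circ||H^\circ|$.
\end{lemma}

\begin{proof}
By maximality, replacing one factor $v_a$ by a vector orthogonal to it
gives a tensor orthogonal to $\Psi$. For $x,y\in\bigoplus v_a^\perp$ put
$\beta(x,y)=\sum_{a\ne b}\langle\Psi,v[x_a,y_b]\rangle$, where
$v[x_a,y_b]$ is $v$ with its factors $a,b$ replaced by $x_a,y_b$. This is
a symmetric complex bilinear form. For small $t\in\C$, maximality gives
\[
 \Bigl|1+\frac{t^2}2\beta(x,x)+O(t^3)\Bigr|
 =\Bigl|\Bigl\langle\Psi,\bigotimes_a(v_a+tx_a)\Bigr\rangle\Bigr|
 \le1+\frac{|t|^2}2|x|^2+O(|t|^4).
\]
Hence $|\beta(x,x)|\le|x|^2$, and $|\beta(x,y)|\le|x||y|$ by
polarization. Finally, expansion of $GHv$ gives
$\langle\Psi,GHv\rangle=\bar G\bar H+\langle G^\circ,H^\circ\rangle
+\beta(G^\circ,H^\circ)$.
\end{proof}

\begin{proposition}\label{prop:tensor}
For every Hermitian bundle $(V,\nabla)$ and every $k\ge1$, at each point,
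\[
 \|\cR^{V^{\otimes k}}\|\le
 \min\Bigl\{\frac n2\Bigl(k+\frac32(n-2)\Bigr),\
 \lfloor n/2\rfloor k+n(n-1)\sqrt k\Bigr\}\,|F_\nabla|_h .
\]
\end{proposition}

\begin{proof}
The case $k=1$ follows from the termwise bound, so let $k\ge2$. Fix a
Hermitian space $V$. Let $f$ be a two-form on $\R^n$ with values in
Hermitian operators on $V$ and with comass at most one. Let $G_{pq}$ be
the sum of the $k$ copies of $f(e_p,e_q)$ acting on the factors of
$V^{\otimes k}$. With anticommuting Hermitian involutions $\gamma_p$ on
the spinor space $S$, put
\[
 \cR(f)=\sum_{p<q}i\gamma_p\gamma_q\otimes G_{pq}.
\]
We must bound the finite number $\Lambda=\sup_f\|\cR(f)\|$.

Fix $p$ and apply Lemma~\ref{lem:argmax} to an eigenvector of
$\sum_qG_{pq}^2$. The vectors
$\phi_a=(\langle v_a,f(e_p,e_q)v_a\rangle)_{q\ne p}\in\R^{n-1}$ have
length at most one, by the comass bound. The eigenvalue equals
$\sum_q\langle\Psi,G_{pq}^2v\rangle$, so it is at most
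\[
 \Bigl|\sum_a\phi_a\Bigr|^2+2\sum_a(n-1-|\phi_a|^2)
 \le(k-2)\sum_a|\phi_a|^2+2k(n-1)\le k(k+2n-4).
\]
Next consider the Hermitian operators $A_p=\sum_q\gamma_q\otimes G_{pq}$.
Operators on different factors of $V^{\otimes k}$ commute. Therefore
\[
 2\cR(f)=i\sum_p\gamma_pA_p,\qquad
 \sum_pA_p^2=\sum_{p,q}G_{pq}^2+\cR(f'),
\]
where $f'(u,w)=-i\sum_p[f(e_p,u),f(e_p,w)]$. The form $f'$ does not
depend on the orthonormal basis. If $e_1=u$ and $e_2=w$, its first two
terms vanish, so its comass is at most $2(n-2)$. For a unit vector $\psi$
we have $4\langle\psi,\cR(f)\psi\rangle^2\le n\sum_p|A_p\psi|^2$. Taking
suprema,
\[
 4\Lambda^2\le n^2k(k+2n-4)+2n(n-2)\Lambda .
\]
Completing the square gives $(2\Lambda/n-(n-2)/2)^2\le(k+n-2)^2$, which
is the first bound.

For the second, apply Lemma~\ref{lem:argmax} to an eigenvector of
$\cR(f)$, with $S$ as an additional factor $H_0$. We have
$|(i\gamma_p\gamma_q)^\circ|\le1$ and $|G_{pq}^\circ|\le\sqrt k$. So the
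eigenvalue differs by at most $n(n-1)\sqrt k$ from
$\langle v_0,\sum_{p<q}i\bar G_{pq}\gamma_p\gamma_qv_0\rangle$. The real
two-form $\bar G$ has comass at most $k$. In normal form it has
$\lfloor n/2\rfloor$ terms, so the last number has modulus at most
$\lfloor n/2\rfloor k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply Lemma~\ref{lem:reduction} to an admissible bundle of comass
$\kappa$, and put $M=d/2$. Some homogeneous symmetric polynomial $P$ of
degree $M$ in the Chern roots $x_j$ of $V$ has nonzero integral. For
reasons of degree, $P(x_1,x_2,\dots)=P(e^{x_1}-1,e^{x_2}-1,\dots)$ in
$H^*(E;\R)$. The right side is a symmetric polynomial of degree at most
$M$ in the $e^{x_j}$, hence a combination of Schur polynomials of degree
at most $M$. Since $\int\widehat A P=\int P\ne0$, some parallel summand
$W\subset V^{\otimes k}$ with $0\le k\le M$ has
$\int\widehat A\ch(W)\ne0$.

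By Lemma~\ref{lem:index}, $\|\cR^W\|\ge\Sc_h/4$ at some point. Let
$\Lambda_M$ be the minimum in Proposition~\ref{prop:tensor} for $k=M$.
Both expressions there increase with $k$, so \eqref{eq:pointwise} gives
$\Lambda_M\kappa/\sigma\ge1/4$. Thus
$2\pi/\kappa\le8\pi\Lambda_M/\sigma$, as claimed.
\end{proof}

\section{Toric orbifolds and removal of singularities}\label{sec:toric}

We turn to the examples. This section reduces their construction to a
problem about simplicial chains. Fix integers $m\ge2$ and $r\ge1$; the
fibre will have dimension $2m$ and will carry $r$ line bundles. Give
$\R^m$ the Euclidean norm and $\R^r$ the maximum norm, and let $\Mat$ be
the space of real $r\times m$ matrices.

A \emph{wall} is a pair $\ell=(v,b)\in\Z^m\times\Z^r$ whose \emph{normal}
$v$ is primitive. We regard it as the affine map $\ell(x)=xv+b$ from
$\Mat$ to $\R^r$. The wall and its normal are \emph{odd} if the entries
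of $v$ have odd sum. A finite set of walls is \emph{general} if any $m$
or fewer of its members have independent normals. The general sets form
a simplicial complex, and we use its oriented integral chains.

A \emph{labelled manifold} is a compact stably framed $m$-manifold with
corners $Q$, with smooth functions $f_\ell\ge0$ indexed by a finite set
$\cJ$ of walls. We require that at each point the vanishing $f_\ell$ are
exactly the boundary coordinates of a corner chart, and that their walls
have independent normals. At a vertex, order the $m$ walls so that their
functions form a positive chart. The sum of the resulting simplices
$[\ell_1,\dots,\ell_m]$ is the \emph{vertex chain} $z(Q)$. Reversing the
framing changes its sign. A general ordered set
$\omega=[\ell_0,\dots,\ell_m]$ labels the barycentric coordinates of the
standard $m$-simplex. This gives a labelled manifold $\Delta_\omega$ with
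$z(\Delta_\omega)=\partial\omega$.

Adding walls with $f_\ell=1$ changes none of the following quotients, so
we may assume that $\cJ$ contains all $(e_i,0)$. The normals then define
a split surjection $T^{\cJ}\to T^m$, with kernel a torus $K$. Put
\[
 Z=\{(y,z)\in Q\times\C^{\cJ}:|z_\ell|^2=f_\ell(y)\text{ for all }\ell\},
 \qquad O(Q)=Z/K .
\]
The space $Z$ is a closed manifold, and $O(Q)$ is a closed oriented
$2m$-orbifold with a $T^m$ action. For $1\le j\le r$, the character
$\prod_\ell t_\ell^{\,b_j(\ell)}$ of $T^{\cJ}$ defines an equivariant
orbifold line bundle $L_j$. Call $\tau\subset\cJ$ \emph{singular} if
$Q_\tau=\bigcap_{\ell\in\tau}f_\ell^{-1}(0)$ is nonempty and the normals
of $\tau$ are not part of a basis of $\Z^m$.

\begin{lemma}\label{lem:toric}
If $Q$ has no singular sets, then $O(Q)$ is a manifold, and it is spin if
all walls are odd. Equivariant integrals of polynomials in the classes
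$c_1^T(L_j)$ depend only on $z(Q)$, and do so linearly.
\end{lemma}

\begin{proof}
Stabilizers in $T^{\cJ}$ are coordinate tori $T^\tau$ with
$Q_\tau\ne\emptyset$. These inject into $T^m$, so $K$ acts freely. The
equations of $Z$ and the framing show that $TO(Q)$ is stably
$Z\times_K\C^{\cJ}$. Its determinant comes from the character
$\prod t_\ell$. If $s_\ell$ is the sum of the entries of the normal of
$\ell$, then $\prod t_\ell^{s_\ell}=1$ on $K$. For odd walls,
$\prod t_\ell=\prod t_\ell^{1-s_\ell}$ is therefore a square on $K$, and
$w_2=0$.

The fixed points correspond to the vertices. At $[\ell_1,\dots,\ell_m]$,
let $v_i^*$ be the basis dual to the normals and let $x\in\Mat$ be the
common zero of the walls. The tangent weights are the $v_i^*$, and the
weight of $L_j$ is minus the $j$th row of $x$. Localization
\cite{AtiyahBott} gives, for a polynomial $p$ and generic
$\zeta\in\R^m$,
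\begin{equation}\label{eq:localization}
 \int_{O(Q)}p\bigl(c_1^T(L_1),\dots,c_1^T(L_r)\bigr)(\zeta)
 =\pm\sum_{\text{vertices}}
 \frac{p(-x\zeta)}{\det(v_1,\dots,v_m)\prod_iv_i^*(\zeta)},
\end{equation}
with a sign independent of $Q$. Each summand is an alternating function
of the walls.
\end{proof}

For $c>0$, call $Q$ \emph{$c$-positive} if $O(Q)$ has an invariant metric
with $\Sc>c$ for which all $L_j$ have invariant unitary connections of
comass less than one. By scaling, it suffices to have
$\min\Sc>c\max_j\|F^{L_j}\|$. Disjoint unions of $c$-positive manifolds
are $c$-positive.

\begin{lemma}\label{lem:simplex}
Let $\omega=[\ell_0,\dots,\ell_m]$ be general, with $\ell_i=(v_i,b_i)$.
Let $\sum a_iv_i=0$ be a nontrivial real relation, and put
$\delta=\sum a_ib_i$, so that $\delta=\sum a_i\ell_i(x)$ for every $x$.
\begin{enumerate}
\item If $|v_i|\le R$ and $|\ell_i(x)|\le\varepsilon|v_i|/R$ for some
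$x,R$ and all $i$, and if $2m\varepsilon c<1$, then $\Delta_\omega$ is
$c$-positive.
\item For each $\eta>0$ there is a neighbourhood of $(1,\dots,1)$,
depending only on $m$ and $\eta$, such that $\Delta_\omega$ is
$c$-positive if $a$ lies in it and $2c|\delta|\le4m(m+1)-\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
All $a_i$ are nonzero. Choose $0<\alpha_i\le|a_i|$. Then
$O(\Delta_\omega)$ is the quotient of the ellipsoid
$\sum\alpha_i|z_i|^2=1$ in $\C^{m+1}$ by a group whose Lie algebra is
spanned by $\sum a_i\partial_{\phi_i}$, where $\phi_i=\arg z_i$. Give it
the quotient metric. The invariant form
\[
 \theta_j=\delta_j\sum_i\frac{\alpha_i}{a_i}|z_i|^2\dd\phi_i
\]
takes the value $\delta_j$ on this generator, as does the derivative of
the character of $L_j$. So it defines a connection on $L_j$, with
curvature $\pm i\,\dd\theta_j$. Since $\dd(|z|^2\dd\phi)$ is twice the
area form of $\C$, the comass is at most $2|\delta|$.

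For (1), order the walls so that $|a_0|\ge|a_1|\ge\cdots$ and take
$\alpha_i=\min(|a_i|,|a_1|)$. The second fundamental form of the
ellipsoid is the restriction of
$\operatorname{diag}(\alpha)/|\alpha z|$, and $|\alpha z|^2\le|a_1|$.
Thus all sectional curvatures are positive. The horizontal space has real
codimension two in $\C^{m+1}$, so it contains a real two-plane in
$\C^2\times0$. This plane has curvature at least $|a_1|$. By O'Neill's
formula the quotient has $\Sc\ge2|a_1|$. On the other hand
$|a_0||v_0|\le\sum_{i\ge1}|a_i||v_i|$, whence
\[
 |\delta|\le\frac{2\varepsilon}R\sum_{i\ge1}|a_i||v_i|
 \le2m\varepsilon|a_1|<|a_1|/c .
\]
For (2), take $\alpha=a$. O'Neill's formula expresses the scalar
curvature of the quotient as a continuous function of $(a,z)$. At
$a=(1,\dots,1)$ it has the Fubini--Study value $4m(m+1)$.
\end{proof}

The next lemma adds control of a connection to the construction of
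\cite{GLsurgery}.

\begin{lemma}\label{lem:neck}
Let a compact group act on a compact manifold $\widehat N$ with boundary
$N$, and orthogonally on $\R^k$, where $k\ge3$. Let $N\times D^k$ have an
invariant metric with $\Sc>c$ and finitely many invariant one-forms
$\theta_j$ with $\|\dd\theta_j\|<1$. Assume that near $N\times0$ the
product structure is given by normal exponential coordinates. Then
$\widehat N\times S^{k-1}$ has an invariant metric and invariant
one-forms which satisfy the same inequalities and agree with the given
ones near the boundary $N\times S^{k-1}$.
\end{lemma}

\begin{proof}
Let $\varrho$ be the distance to $N$. A unit-speed curve in the
$(\varrho,t)$ plane, with $\dot\varrho=-\cos\vartheta$ and
$\dot t=\sin\vartheta$, defines an invariant hypersurface of
$N\times D^k\times\R$. By the Gauss equation its scalar curvature is
\[
 \Sc+\frac{(k-1)(k-2)+O(\varrho)}{\varrho^2}\sin^2\vartheta
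 -\frac{2(k-1)+O(\varrho)}{\varrho}\,\dot\vartheta\sin\vartheta ;
\]
see \cite{GLsurgery,EbertFrenck}. For small $\varrho$ this is at least
$\Sc$ whenever $0\le\dot\vartheta\le\sin\vartheta/(4\varrho)$. Start with
$\vartheta=0$, and at a small radius bend so slightly that the scalar
curvature stays above $c$. Then follow
$\dot\vartheta=\sin\vartheta/(4\varrho)$, cutting off $\dot\vartheta$
smoothly at both ends. Along this equation $\varrho\sin^4\vartheta$ is
constant. We therefore reach $\vartheta=\pi/2$ at a positive radius
$\rho$, as small as we wish. The hypersurface ends in a cylinder over the
tube $\{\varrho=\rho\}$. Pull back the $\theta_j$ by the $1$-Lipschitz
projection to $N\times D^k$.

On the tube, interpolate linearly from the induced metric and forms to
$g_N+\rho^2g_{S^{k-1}}$ and $\theta_j|_N$. After multiplication by
$\rho^{-2}$, the two metrics differ by $O(\rho)$ in $C^2$. Along the path
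the scalar curvature is thus $\rho^{-2}((k-1)(k-2)+O(\rho))$, and the
comasses are at most $(1+O(\rho))\|\dd\theta_j\|$. For small $\rho$ the
strict inequalities hold. They continue to hold on a long cylinder along
which the path is traversed slowly.

Finally extend $g_N$ and $\theta_j|_N$ invariantly over $\widehat N$, as
products near the boundary. Multiply the metric by a constant
$\lambda\ge1$ that makes all comasses less than one, and attach a collar
$\dd t^2+\varphi(t)g_N$ on which $\varphi$ decreases from $\lambda$ to
$1$. These choices do not involve $\rho$. For small $\rho$ the product
with the sphere of radius $\rho$ has $\Sc>c$, and it closes the cylinder.
\end{proof}

\begin{proposition}\label{prop:resolve}
Let $Q$ be $c$-positive, and suppose that no singular set has a nonzero
coefficient in $z(Q)$. Then there is a $c$-positive $Q'$, with the same
walls and no singular sets, such that $z(Q')$ is a positive multiple of
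$z(Q)$.
\end{proposition}

\begin{proof}
Let $\tau$ be a maximal singular set and $k=|\tau|$. Normals are
primitive, so $k\ge2$. Any larger set with a nonempty face would be
singular. Hence $\Sigma=Q_\tau$ is a closed manifold of dimension $m-k$,
stably framed by means of the $\dd f_\ell$. If $k=m$, its signed count is
the coefficient of $\tau$ in $z(Q)$, which is zero. If $k<m$, its framed
bordism class has finite order, by Serre's finiteness theorem. After
replacing $Q$ by several copies, we may assume that $\Sigma$ bounds a
compact stably framed manifold $W$.

In the coordinates $f=(f_\ell)_{\ell\in\tau}$, replace the neighbourhood
$\Sigma\times\{f\ge0,\ \sum f_\ell\le\rho\}$ by
$W\times\{f\ge0,\ \sum f_\ell=\rho\}$, and extend the other functions
positively. This framed surgery gives a labelled manifold in which
$Q_\tau$ is empty and no empty face has become nonempty. It creates no
vertices and preserves the vertex chain.

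It remains to preserve $c$-positivity. Let $\Gamma$ be the finite kernel
of $T^\tau\to T^m$, and let $T'$ be a subtorus complementary to the
image. In $O(Q)$ the surgery replaces
\[
 (\Sigma\times T')\times D^{2k}/\Gamma\qquad\text{by}\qquad
 (W\times T')\times S^{2k-1}/\Gamma .
\]
Before division by $\Gamma$, each $L_j$ is trivial on both pieces, with
$T^\tau$ acting by a character. Invariant connections are thus
$(T'\times T^\tau)$-invariant one-forms. The coordinate lines of
$\C^\tau$ are inequivalent real representations of $T^\tau$, so they are
orthogonal in the normal bundle, and rescaling gives an equivariant
orthonormal framing. By uniqueness of equivariant tubular neighbourhoods
we may assume that the coordinates are normal exponential coordinates.
Lemma~\ref{lem:neck} applies, because $2k\ge4$. Induction on the number
of singular sets finishes the proof.
\end{proof}

\section{Lattice approximation and the filling of cubes}\label{sec:lattice}

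To apply Lemma~\ref{lem:simplex} we need many walls that nearly vanish at
a given matrix. Regard $k\in\Z^r$ as a row vector, and put
\[
 \Rel(x)=\{k\in\Z^r:kx\in\Q^m\},\qquad
 H(x)=\{t\in\R^r:kt=0\text{ for all }k\in\Rel(x)\}.
\]
The group $\Rel(x)$ is a direct summand of $\Z^r$.

\begin{lemma}\label{lem:approx}
Let $x_i\to x$ in $\Mat$, let $R_i\to\infty$, and let $u_i\to u$ be unit
vectors with $(x_i-x)u_i\in H(x)$. Let $\ell_*=(v_*,b_*)$ be a wall,
$t\in\ell_*(x)+H(x)$ and $\eta>0$. For each $i$ let at most $\nu$ proper
linear subspaces of $\R^m$ be given, with $\nu$ fixed. Then for large $i$
there is a wall $\ell=(v,b)$, with $v$ outside these subspaces, such that
\[
 v\equiv v_*\bmod2,\qquad |v/R_i-u|<\eta,\qquad|\ell(x_i)-t|<\eta .
\]
\end{lemma}

\begin{proof}
Choose an even $q>0$ with $qkx\in\Z^m$ for all $k\in\Rel(x)$. Then $x$
maps $q\Z^m$ to the torus $\bar H=(H(x)+\Z^r)/\Z^r$, whose character
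group is $\Z^r/\Rel(x)$. There are finitely many nontrivial characters
such that any subgroup of $\bar H$ annihilated by none of them is
$\eta/2$-dense. Indeed, take those occurring in a trigonometric
polynomial which has positive mean and is negative outside the
$\eta/2$-ball, and average its translates over the closure of the
subgroup. For each of these characters $k$ we have $kx\notin\Q^m$, so
$kx$ takes rational values on at most one hyperplane of $\Q^m$.

As $m\ge2$, infinitely many integral covectors $\lambda$ satisfy
$\lambda(v_*)=1$ and $\lambda(u)\ne0$. We can therefore choose one for
which the lattice $\Lambda=q\Z^m\cap\ker\lambda$ has $\eta/2$-dense image
in $\bar H$. Fix a finite subset $D\subset\Lambda$ with the same
property.

By the prime number theorem for arithmetic progressions, there are
integers $p_i\equiv1\bmod q$ with $|p_i|$ prime and
$p_i/R_i\to\lambda(u)$. Put $w_i=p_iu_i/\lambda(u_i)$, so that
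$w_i/R_i\to u$. The affine hyperplane $\lambda=p_i$ contains $w_i$ and
the translated lattice $p_iv_*+\Lambda$. A nonprimitive vector of the
latter lies in $p_i\Z^m$, so for large $i$ at most one lies within a
given distance of $w_i$. This vector and the given subspaces determine at
most $\nu+1$ proper affine subspaces of the hyperplane. Each meets a
lattice box with $s^{m-1}$ points in at most $s^{m-2}$ points. Taking
$s>(\nu+1)|D|$, we find a translate of $D$ in $p_iv_*+\Lambda$ which
avoids all of them and is at bounded distance from $w_i$.

Every $v$ in this translate is primitive, is congruent to $v_*$ modulo
$q$, and satisfies
\[
 x_iv=xv+(x_i-x)w_i+o(1),\qquad xv+(x_i-x)w_i\in t+H(x)+\Z^r .
\]
By the choice of $D$, one of them has $x_iv$ within $\eta$ of $t+\Z^r$.
Choose $b$ accordingly.
\end{proof}

Oddness causes one obstruction. Call an affine subspace of $\Mat$
\emph{exceptional} if it has the form
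\[
 A=\{x:kx=\xi\},\qquad 0\ne k\in\Z^r,\quad\xi\in(\tfrac12+\Z)^m .
\]
Its \emph{weight} is the least value of $|k|_1=\sum|k_j|$ among such
presentations. It has codimension $m$. No odd wall vanishes at a point of
$A$, since there $k\ell(x)=\xi v+kb\in\frac12+\Z$.

\begin{lemma}\label{lem:parity}
Suppose that $\Rel(x)$ has rank at most one. There is a wall $\ell_*$
with $\ell_*(x)\in H(x)$, and it can be chosen odd if $x$ lies on no
exceptional subspace. If $x$ lies on one of weight $w$, and
$\Rel(x)=\Z k$, then there are an odd wall $\ell_*$ and
$t\in\ell_*(x)+H(x)$ with $|t|=1/(2w)$ and $kt>0$.
\end{lemma}

\begin{proof}
Rank zero is trivial, so let $\Rel(x)=\Z k$ with $k$ primitive. The
choice of $b$ changes $k\ell(x)=kxv+kb$ by an arbitrary integer. Let $q$
be the order of the image of $v\mapsto kxv\in\Q/\Z$. Since $m\ge2$,
elementary operations give a basis $v_1,\dots,v_m$ of $\Z^m$ with images
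$1/q,0,\dots,0$. The normal $v_2$ proves the first assertion. If some
$v_i$ with $i\ge2$ is odd, we may use it instead. Otherwise $v_1$ is odd,
and for odd $q$ we may use $qv_1+v_2$. In these cases an odd wall has
$k\ell_*(x)=0$, so $x$ lies on no exceptional subspace.

In the remaining case $q$ is even and $\frac q2kx\in(\frac12+\Z)^m$. Then
$x$ lies on a unique exceptional subspace, of weight $w=q|k|_1/2$. Choose
$\ell_*$ with normal $v_1$ and $k\ell_*(x)=1/q$, and put
$t_j=\operatorname{sign}(k_j)/(2w)$.
\end{proof}

A \emph{moment map} on a labelled manifold is a smooth map
$\mu:Q\to\Mat$ with $\ell\circ\mu=0$ wherever $f_\ell=0$. Such maps exist
by a partition of unity, and they form a convex set. If all walls are
odd, $\mu(\partial Q)$ misses each exceptional subspace $A$. After
coorienting $A$ we obtain an intersection number $Q\cdot A$, the degree
of $k\mu$ at $\xi$. It does not depend on $\mu$.

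\begin{lemma}\label{lem:special}
Let $\mathcal A$ be a locally finite family of exceptional subspaces, let
$A\in\mathcal A$ have weight $w$, and let $0<c<4mw$. There is a
$c$-positive simplex $\Delta_\omega$ with odd walls whose intersection
number is $\pm1$ with $A$ and zero with the other members of
$\mathcal A$.
\end{lemma}

\begin{proof}
Choose a generic $x\in A$, so that $\Rel(x)=\Z k$, and take $\ell_*,t$
from Lemma~\ref{lem:parity}. Apply Lemma~\ref{lem:approx} to the constant
sequence $x$, with $u$ running through the vertices $u^0,\dots,u^m$ of a
regular simplex centred at $0$. We obtain odd walls
$\ell_0,\dots,\ell_m$ and an arbitrarily large $R$ for which $v_i/R$ is
arbitrarily close to $u^i$ and $\ell_i(x)$ to $t$. The relation $a$ is
then close to $(1,\dots,1)$, and $2c|\delta|$ is close to
$c(m+1)/w<4m(m+1)$. So Lemma~\ref{lem:simplex}(2) applies.

The common zero of any $m$ of these walls is within $O(1/R)$ of $x$. The
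affine moment map $\mu$ therefore misses the other members of
$\mathcal A$. The image of $k\mu$ is the simplex bounded by the
hyperplanes $yv_i+kb_i=0$. It contains $kx$ in its interior, because all
$a_i$ and all $k\ell_i(x)$ are positive.
\end{proof}

For $I\subset\{1,\dots,r\}$ let $1_I\in\Z^r$ be its indicator vector. Let
$P_I$ be the cube $[0,1]^m$, with the function $y_i$ labelled by
$(e_i,0)$ and $1-y_i$ by $(-e_i,1_I)$. It has no singular sets. We
consider two cases, where a minus sign means reversal of the framing.
\begin{enumerate}
\item[(I)] Only odd walls are allowed, $0<c<4mr$, and
$P=\bigsqcup_I(-1)^{|I|}P_I$.
\item[(II)] All walls are allowed, $c>0$ is arbitrary, $r=1$, and
$P=P_{\{1\}}$.
\end{enumerate}

\begin{proposition}\label{prop:fill}
In either case, $z(P)$ is the vertex chain of a finite disjoint union of
$c$-positive simplices with allowed walls.
\end{proposition}

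\begin{proof}
Fix $\varepsilon>0$ with $2m\varepsilon c<1$. In case (I), let
$\mathcal A$ be the locally finite family of exceptional subspaces of
weight at most $4/\varepsilon$. In case (II), let $\mathcal A$ be empty.

\emph{Step 1: cancelling intersection numbers.} On $P_I$ use the moment
map $y\mapsto1_Iy$, with $y$ a row vector. If $k_j=0$ and $j\notin I$,
then $k\mu$ is the same on $P_I$ and $P_{I\cup\{j\}}$, and these cubes
have opposite signs. So $P\cdot A\ne0$ only if all entries of $k$ are
nonzero, and then $A$ has weight at least $r$. This happens for finitely
many $A\in\mathcal A$. Lemma~\ref{lem:special} gives a finite union $S$
of $c$-positive simplices with $(P\sqcup S)\cdot A=0$ for all
$A\in\mathcal A$.

\emph{Step 2: a generic map avoiding $\mathcal A$.} Fix
$\alpha\in\R^r$ with rationally independent entries. Choose a moment map
on $P\sqcup S$ which near each vertex has the form
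\begin{equation}\label{eq:corner}
 \mu=x_0+\alpha y,\qquad y=\sum_if_{\ell_i}v_i^*,
\end{equation}
where the rational matrix $x_0$ is the common zero of the walls. If
$y\ne0$, any nonzero $k,k'\in\Rel(\mu)$ have $k\alpha/k'\alpha\in\Q$, so
they are proportional.

Make $\mu$ transverse to the members of $\mathcal A$ and disjoint from
their pairwise intersections, which have codimension $2m$. Pair the
points of $\mu^{-1}(A)$ with opposite signs. The images of a pair can be
joined by an arc in $A$ avoiding the other members, since these meet $A$
in codimension $m\ge2$. Remove small balls about the two points, insert
$S^{m-1}\times[0,1]$, and map it to the boundary of a thin normal tube
along the arc. We obtain a compact oriented manifold $Y$, equal to
$P\sqcup S$ near its boundary, and a map $\mu:Y\to\Mat$ missing every
member of $\mathcal A$.

An open face of dimension $e\ge1$, including the interior, maps to the
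common zero set of $m-e$ walls. This is an affine space modelled on
$\operatorname{Hom}(\R^e,\R^r)$. Its points with
$\operatorname{rank}\Rel\ge2$ lie in countably many affine subspaces of
codimension $2e>e$. By transversality, a small perturbation which
respects the wall conditions and retains \eqref{eq:corner} near the
vertices gives
\[
 \operatorname{rank}\Rel(\mu(y))\le1
 \qquad\text{for every }y\in Y\text{ other than a vertex}.
\]

\emph{Step 3: walls of a common size.} Fix $\nu$. We claim that for all
large $R$, all $y\in Y$, and any $\nu$ proper subspaces of $\R^m$, there
is an allowed wall whose normal avoids the subspaces and which satisfies
\begin{equation}\label{eq:uniform}
 R/2\le|v|\le R,\qquad|\ell(\mu(y))|\le\varepsilon/4 .
\end{equation}
Otherwise take counterexamples with $R_i\to\infty$ and $y_i\to y$, and
put $x_i=\mu(y_i)$, $x=\mu(y)$. If $y$ is not a vertex, then $H(x)$ has
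codimension at most one, so there are unit vectors $u_i$ with
$(x_i-x)u_i\in H(x)$. Lemma~\ref{lem:parity} supplies an allowed $\ell_*$
and $t\in\ell_*(x)+H(x)$ with $|t|<\varepsilon/8$. If $y$ is a vertex,
then $x_i-x$ has rank at most one for large $i$, by \eqref{eq:corner}.
Take $u_i$ in its kernel, let $\ell_*$ be a wall at the vertex, and put
$t=0$. In both cases pass to a subsequence on which $u_i$ converges.
Lemma~\ref{lem:approx}, with $3R_i/4$ in place of $R_i$, gives a
contradiction.

\emph{Step 4: labelling a triangulation.} The edgewise subdivisions of a
fixed triangulation of $Y$ have arbitrarily small mesh and bounded
valence. Let $\nu$ bound the number of subsets of the neighbours of a
node. Choose $R$ as in Step 3, and larger than the lengths of all normals
of $P\sqcup S$. Then choose the mesh so small that $\mu$ varies by at
most $\varepsilon/(2R)$ in operator norm on each simplex, and that the
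facets of $Y$ meeting any one simplex have a common point.

Label each boundary node by the wall of a facet containing it. Label the
interior nodes one at a time by walls satisfying \eqref{eq:uniform},
avoiding the span of any $m-1$ or fewer normals already assigned to
neighbours. The set of labels on each simplex is then general. If $x$ is
the image of a point of the simplex, each label satisfies
$|\ell(x)|\le\varepsilon|v|/R$. Indeed, $|\ell|$ is at most
$\varepsilon|v|/(2R)$ at its own node, and $\ell$ varies by at most the
same amount.

Let $\gamma$ be the image of the fundamental chain of $Y$ under the
labelling; simplices with a repeated label contribute zero. By
Lemma~\ref{lem:simplex}(1), every simplex of $\gamma$ is $c$-positive.
Its boundary is the image of $\partial Y$. A boundary simplex with $m$
distinct labels carries the walls of a nearby vertex of $P\sqcup S$. By
the oriented form of Sperner's lemma, the signed count of these simplices
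at each vertex is $\pm1$, with a sign depending only on $m$.
Equivalently, the labelling approximates the map of degree $\pm1$ from
the boundary of each polytope to the nerve of its facets. Hence
$z(P)=\pm\partial\gamma-z(S)$. Since $z(\Delta_\omega)=\partial\omega$,
this is the assertion.
\end{proof}

The normals at each vertex of $P$ form a basis of $\Z^m$. In either case,
Propositions~\ref{prop:fill} and~\ref{prop:resolve} therefore give a
$c$-positive $Q$ without singular sets for which $z(Q)$ is a positive
multiple of $z(P)$. We evaluate \eqref{eq:localization} on the cubes by
the identity
\begin{equation}\label{eq:cube}
 \sum_{y\in\{0,1\}^m}
 \frac{(-1)^{m-|y|_1}(y\zeta)^M}{\zeta_1\cdots\zeta_m}
 =\frac{M!}{(M-m)!}\int_{[0,1]^m}(y\zeta)^{M-m}\,\dd y,\qquad M\ge m,
\end{equation}
which follows by integrating in each variable.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Use case (I) with $m=n/2$, $r=M=d/2$ and $c=C/(2\pi)<4mr$. By
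Lemma~\ref{lem:toric}, $O(Q)$ is a closed spin manifold. In the
equivariant integral of $c_1^T(L_1)\cdots c_1^T(L_M)$, a cube $P_I$ with
$j\notin I$ contributes nothing, since all its weights for $L_j$ vanish.
Only $I=\{1,\dots,M\}$ remains. The integral is thus a nonzero multiple
of the polynomial \eqref{eq:cube}, which does not vanish at $\zeta=e_1$.
Let $X$ be a component of $O(Q)$ on which this value is nonzero. Using
the first circle of $T^m$, form
\[
 E=S^{2(M-m)+1}\times_{S^1}X\longrightarrow\C P^{M-m}.
\]
The bundle $V$ induced by $L_1\oplus\dots\oplus L_M$ has
$\int_Ec_M(V)\ne0$.

A connection on the Hopf bundle extends the invariant metric $h$ of $X$
to metrics $R^2g_{\C P^{M-m}}\oplus h$ on $E$, and extends the invariant
connections to $V$. As $R\to\infty$, the comass of $V$ tends to its
vertical comass, which is less than one. For large $R$ the K-area exceeds
$2\pi$, while the fibres have $\Sc>c$. Multiply the metric by $c$.
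\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonspin}]
Use case (II) with $m=n/2$ and $c=C/(2\pi)$. By \eqref{eq:cube} with
$M=m$, some component $X$ of $O(Q)$ has $\int_Xc_1(L_1)^m\ne0$. It has
$\Sc>c$, and $L_1$ has comass less than one. Perform surgery on disjoint
circles representing generators of $\pi_1(X)$. Their normal bundles and
the restrictions of $L_1$ are trivial, and their codimension is
$n-1\ge3$. Lemma~\ref{lem:neck}, with the trivial group and
$\widehat N=D^2$, preserves both inequalities. The Chern number is
preserved because $L_1$ extends over the trace. Finally multiply the
metric by $c$.
\end{proof}

\section{Sharpness and scope}\label{sec:scope}

If $V$ is a sum of line bundles with the sum connection, so is
$V^{\otimes k}$, and its curvature term has norm at most
$\lfloor n/2\rfloor k|F_\nabla|_h$. For such bundles on a closed $E$, the
proof of Theorem~\ref{thm:general} gives the bound
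$4\pi\lfloor n/2\rfloor d/\sigma$ with no error term. The examples of
Theorem~\ref{thm:lower} are of this kind. For even $n\ge4$, the constant
$2\pi nd$ is therefore exact in that class for every even $d\ge n$. It
exceeds the spherical constant as soon as $d\ge2n$.

For arbitrary bundles and $n\ge4$ we have not determined the lower-order
term of $\cK(n,d)$. In particular, we do not know whether
\eqref{eq:sharp} holds for every spin manifold over a point. The fibres
in Theorems~\ref{thm:lower} and~\ref{thm:nonspin} depend on $C$, so these
theorems do not exclude a bound that depends on the diffeomorphism type
of the fibre. Theorem~\ref{thm:nonspin} concerns line bundles and makes
no assertion about area nonincreasing maps to spheres.

\end{document}
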